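# A short proof that every compact orientable surface with boundary is a free boundary minimal surface in the ball

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Fraser and Li [FL] asked which compact orientable surfaces with boundary embed in the unit ball $\mathbb B^3$ as free boundary minimal surfaces. Karpukhin, Kusner, McGrath and Stern [KKMS, Theorem 1.2] proved that all of them do, with area less than $2\pi$. For genus $\gamma$ and $b\ge2$ boundary components they found at least $\lfloor(\gamma-2)/4\rfloor+1$ distinct such surfaces with $\mathbb Z_2\times\mathbb Z_2$ symmetry. We give a short proof of a stronger statement.

**Theorem.** *Let $\gamma\ge0$ and $b\ge1$. Then $\mathbb B^3$ contains at least $\lfloor\gamma/2\rfloor+1$ pairwise non-isometric, connected, properly embedded free boundary minimal surfaces of genus $\gamma$ with $b$ boundary components and area less than $2\pi$. Each is invariant under the reflections in two orthogonal planes.*

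We do not treat the companion results of [KKMS], such as those in $\mathbb S^3$.

**Previous work.** The proof in [KKMS] maximizes the first Steklov eigenvalue under a symmetry constraint, building on Nadirashvili [Na] and Fraser–Schoen [FS]. Vinokurov [V1, V2] has since shortened the existence theory in a fixed conformal class. The method for excluding loss of topology was refined in [Pe, KPS], mainly for closed surfaces. I know of no other proof of the full realization theorem.

**What is new.** We keep the extremal problem of [KKMS] and replace its existence theory by three short arguments.

1. We maximize over the desired topology and all simpler ones at once, using circle domains. Compactness is then just convergence of discs and of measures (§2). This replaces equivariant Deligne–Mumford compactness, the bubbling analysis, the classification of degenerations and the induction on topology.
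2. The Hahn–Banach theorem produces a harmonic map from the maximizing measure (§3). This replaces the Ginzburg–Landau min-max theory.
3. A single first-order perturbation shows both that the maximizer is minimal and that it has the desired topology (§5). Uniqueness of eigenmaps is never used, so the case analysis of [KKMS, §9] for two boundary components disappears.

The third argument also removes the restrictions on the symmetry type in [KKMS, Theorem 9.15(8)]. This leads to the larger count.

**Borrowed ideas.** The reflection with planar quotient, the resulting area and multiplicity bounds, and the attachment of long necks at points separated by an eigenmap come from [KKMS]. Petrides [Pe] saw that only conformal eigenmaps matter in the neck argument. Optimizing over measures follows Kokarev [Ko] and [V2]. Balanced maps of controlled energy, obtained there by min-max, were used for regularity in [KS]. Lemma 4 is a case of Volkmann's inequality [Vo]. Everything we need from these sources is proved below.

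Beyond textbook material we quote two general theorems.

**(A) Koebe's theorem** (see [HS]). A finitely connected planar Riemann surface is conformally equivalent to a domain in $\hat{\mathbb C}$ whose complementary components are round discs or points. Conformal equivalences between such domains are Möbius maps.

**(B) Boundary regularity** ([Sc]; see [LP, Theorem 2]). Let $N$ be a compact Riemannian surface with boundary. Let $u\in H^1(N,\mathbb R^d)$ satisfy $|u|\le1$, with $|u|=1$ a.e. on $\partial N$. Suppose $\int\langle\nabla u,\nabla\psi\rangle=0$ for all $\psi\in H^1\cap L^\infty$ with $\psi\cdot u=0$ a.e. on $\partial N$. Then $u$ is smooth up to the boundary.

**Notation.** We write $E(\phi)=\int|\nabla\phi|^2$, with a subscript for the domain when needed. Quadratic forms are applied to vector-valued maps by summing over components. For a measure $\mu$ of mass $|\mu|$, put
$$\operatorname{Var}_\mu(\phi)=\min_{c\in\mathbb R}\int(\phi-c)^2d\mu=\frac1{2|\mu|}\iint(\phi(x)-\phi(y))^2\,d\mu(x)\,d\mu(y).$$
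*Logarithmic cutoffs* at a finite set $Z$ are Lipschitz functions $0\le\chi_k\le1$ that vanish near $Z$, tend to $1$ off $Z$, and satisfy $E(\chi_k)\to0$.

## 1. The extremal problem

### Models

Let $\iota(z)=1/\bar z$, $\rho(z)=\bar z$ and $\Gamma=\langle\iota,\rho\rangle$. The fixed circles $S^1$ and $\hat{\mathbb R}$ are the *mirrors*. A *model* is a $\Gamma$-invariant domain $W\subset\hat{\mathbb C}$ whose complement is a nonempty finite union of disjoint closed round discs, its *holes*. Let $[W]$ be the set of holes with its $\Gamma$-action.

A hole that meets a mirror is symmetric in that mirror. A hole invariant under $\iota\rho$ contains exactly one of the points $\pm1$, so it meets both mirrors. Hence the stabilizer of a hole is generated by a subset of $\{\iota,\rho\}$, and at most two holes are $\Gamma$-invariant.

Put $\Omega=\overline W\cap\overline{\mathbb D}$. Glue two copies of $\Omega$, the *sheets*, along $\Omega\cap\partial W$. The result is a compact connected bordered Riemann surface $N(W)$. It carries the group $G=\langle\tau,\rho\rangle$, where $\tau$ exchanges the sheets. If $\gamma$ holes lie in $\mathbb D$ and $b\ge1$ holes meet $S^1$, then $N(W)$ has $b$ boundary components and Euler characteristic $2(1-\gamma)-b$. So it has genus $\gamma$.

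Theorem (A) holds equivariantly. Indeed, it turns two distinct commuting anticonformal involutions with fixed points into reflections in orthogonal circles, and a Möbius map turns these into $\iota$ and $\rho$. Applying this to one sheet, doubled across the arcs over $S^1$, gives the following.

**(A′)** Let $\tau,\rho$ act anticonformally on a bordered Riemann surface that is equivariantly homeomorphic to $N(W)$. Then the surface is equivariantly conformal to $N(W')$ for a model $W'$ with $[W']\cong[W]$. Here the holes of $W$ need not be round.

### Measures

A nonzero finite $G$-invariant measure $\mu\ge0$ on $\partial N(W)$ is *admissible* if
$$\operatorname{Var}_\mu(\phi)\le E(\phi)\quad\text{for all Lipschitz }\phi. \tag{1}$$
For an arclength measure, this says that the first Steklov eigenvalue is at least $1$.

Logarithmic cutoffs show that a measure satisfying such an inequality is a point mass or has no atoms. The orientation-preserving involution $\tau\rho$ fixes no boundary point, so admissible measures have no atoms.

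Projection to $\Omega$ identifies admissible measures with the nonzero finite $\rho$-invariant measures $\nu$ on $W\cap S^1$ such that, for Lipschitz $\phi$ on $\hat{\mathbb C}$,
$$\operatorname{Var}_\nu(\phi)\le E_W(\phi), \tag{2a}$$
$$\int\phi^2d\nu\le E_W(\phi)\quad\text{if }\operatorname{supp}\phi\subset W. \tag{2b}$$
To see this, split both sides of (1) into $\tau$-even and $\tau$-odd parts. Even functions correspond to $\iota$-invariant functions on $\overline W$ with the same energy. Odd functions have mean zero and correspond to those that vanish on $\partial W$, which truncation approximates by compactly supported ones. Finally, averaging $\phi$ over $\iota$ keeps its values on $S^1$ and does not increase its energy.

The maps $z\mapsto(z+t)/(1+tz)$, $-1<t<1$, commute with $\Gamma$. By the intermediate value theorem, one of them makes $\nu$ *balanced*, meaning $\int z\,d\nu=0$. Following Hersch [He], apply (2a) to the map equal to $z$ in $\mathbb D$ and $1/\bar z$ outside. For balanced $\nu$ this gives
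$$|\nu|\le4\operatorname{Area}(W\cap\mathbb D)<4\pi. \tag{3}$$

### The problem

For finite $\Gamma$-sets, write $X'\preceq X$ if $X'$ is an equivariant image of an invariant subset of $X$. Informally, holes may vanish or merge. This relation is transitive. Fix a model $W_0$, put $X=[W_0]$, and define
$$m=\sup\{|\mu| : [W]\preceq X,\ \mu\text{ admissible on }N(W)\}.$$
A small multiple of an invariant arclength measure is admissible, so $m>0$.

## 2. A maximizer exists

**Lemma 1.** *The supremum is attained. In particular $m<4\pi$.*

*Proof.* Take a maximizing sequence $(W_j,\nu_j)$ with each $\nu_j$ balanced. Pass to a subsequence so that all $[W_j]$ are identified with one $X'\preceq X$, each hole converges in the Hausdorff sense, and $\nu_j\to\nu$ weakly. Let $U$ be the complement of the union of the limit holes. Then $1_{W_j}\to1_U$ a.e., and $U\neq\emptyset$ by (3).

The limit holes are therefore points or round discs with disjoint interiors. Since they do not cover the sphere, two of them share at most one point, and none is bounded by $S^1$.

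Inequalities (2a) and (2b) pass to the limit, with $U$ in place of $W$. The measure $\nu$ has mass $m$ and is balanced. So it is not a point mass, and hence has no atoms. It also gives no mass to the interiors of the limit holes. Thus $\nu$ is carried by $U$.

Next, (2a) holds for every bounded locally Lipschitz $\phi$ on $U$. We may assume $E_U(\phi)<\infty$. Let $\chi_k$ be logarithmic cutoffs at the point holes and the points of tangency. Away from these points $U$ is a smooth domain, so $\chi_k\phi$ extends to an element of $H^1(\hat{\mathbb C})$. Mollifying gives smooth $\phi_k$ with $\phi_k\to\phi$ pointwise on $U$ and $E_U(\phi_k)\to E_U(\phi)$. Fatou's lemma gives (2a) for $\phi$.

Taking $\phi$ locally constant shows that one component $U_0$ of $U$ carries $\nu$. This component is $\Gamma$-invariant, so it meets both mirrors. Each component of $\hat{\mathbb C}\setminus U_0$ meets $\partial U_0$ and therefore contains a limit hole. So these components form an equivariant image of $X'$.

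On $U_0$ we now have (2a) for bounded locally Lipschitz functions and (2b) for compactly supported ones. Both statements are conformally invariant. Transport $(U_0,\nu)$ by the equivariant Koebe map and fill in the point holes, obtaining a domain $W$. Filling in points preserves (2a), and it preserves (2b) by logarithmic cutoffs. Since (2b) fails for $\phi=1$, at least one hole remains. So $W$ is a model with $[W]\preceq X'\preceq X$, and $N(W)$ carries an admissible measure of mass $m$. ∎

Fix a maximizer $(W,\mu)$. Put $N=N(W)$, and choose a $G$-invariant conformal metric $g$ on $N$, with boundary arclength $ds$.

## 3. The maximizer is smooth

We first check that restriction extends to a bounded map $H^1(N)\to L^2(\mu)$. Choose a smooth $0\le\chi\le1$ supported in one sheet, with $\int\chi^2d\mu>0$. Applying (1) to $\chi\phi-(\chi\phi)\circ\tau$ gives $\int\chi^2\phi^2d\mu\le E(\chi\phi)$. So the $\mu$-mean $\bar\phi$ satisfies
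$$|\bar\phi|\,\|\chi\|_{L^2(\mu)}\le\|\chi\phi\|_{L^2(\mu)}+\|\phi-\bar\phi\|_{L^2(\mu)}\le C\|\phi\|_{H^1}.$$
Together with (1), this proves boundedness.

This $\mu$-trace vanishes on $H^1_0$. It commutes with composition by Lipschitz maps $F$, because $\phi_k\to\phi$ in $H^1$ implies $F(\phi_k)\rightharpoonup F(\phi)$ in $H^1$. Consequently, *an identity $F(\phi)=0$ that holds $ds$-a.e. on $\partial N$ also holds $\mu$-a.e.* Here $\phi$ may be vector-valued.

Put
$$Q(\phi)=E(\phi)-\int\phi^2d\mu,\qquad Y=\Big\{\phi\in H^1:\int\phi\,d\mu=0\Big\},\qquad V=\{\phi\in Y:Q(\phi)=0\}.$$
On $Y$ we have $Q\ge0$, and $E^{1/2}$ is equivalent to the $H^1$ norm. By Cauchy–Schwarz, $V$ is a linear space and
$$E(\phi,\psi)=\int\phi\psi\,d\mu\qquad(\phi\in V,\ \psi\in H^1). \tag{4}$$
In particular, elements of $V$ are harmonic in the interior of $N$.

**Lemma 2.** *For $0\ne\phi\in V$, the subsets $\{\phi>0\}$ and $\{\phi<0\}$ of the interior are nonempty and connected. For $s\in\{\tau,\rho\}$, the $s$-odd part of $V$ has dimension at most $1$. Moreover $\dim V<\infty$.*

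*Proof.* If $\phi$ had one sign, it would vanish $\mu$-a.e. Then $E(\phi)=0$, so $\phi=0$.

Let $\phi_1,\phi_2$ be the restrictions of $\phi$ to two nodal domains, extended by zero. We have $\min(|\phi_i|,|\phi-\phi_i|)=0=\min(|\phi_1|,|\phi_2|)$, and these identities also hold $\mu$-a.e. So (4) shows that $Q$ vanishes on the span of $\phi_1,\phi_2$. Some nonzero element of this span lies in $Y$, hence in $V$. Being harmonic, it cannot vanish on a third nodal domain. So there are exactly two.

The fixed set of $s$ divides $N$ into two halves exchanged by $s$. By connectedness, a nonzero $s$-odd element of $V$ has one sign on each half. Its integral over one half is therefore nonzero, which gives the dimension bound.

A nonzero $\tau$-even element of $V$ is a function on the planar set $\Omega$ whose positive and negative sets are connected. Suppose $\phi(x)=0$ and $d\phi(x)=0$ at an interior point $x$ of $\Omega$. Then at least four sectors of alternating sign meet at $x$, contradicting the Jordan curve theorem. So the even part has dimension at most $3$. ∎

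Let $V^\perp$ be the $E$-orthogonal complement of $V$ in $Y$. For every $\eta>0$ there is $C_\eta$ such that
$$\int_{\partial N}w^2ds\le\eta E(w)+C_\eta Q(w)\qquad(w\in V^\perp). \tag{5}$$
Otherwise there would be a bounded sequence $w_k\in V^\perp$ with $\int w_k^2ds=1$ and $Q(w_k)\to0$. A weak limit is nonzero, because the usual trace is compact. It lies in $V\cap V^\perp$, because $Q$ is continuous and convex on $Y$. This is impossible.

**Lemma 3.** *The measure $\mu$ has a smooth positive density. The space $V$ consists of smooth functions, $1\le\dim V\le3$, and $Q\ge cE$ on $V^\perp$ for some $c>0$.*

*Proof.* **Step 1: duality.** For $m'>m$, consider
$$\mathcal C=\Big\{|u|^2\big|_{\partial N}\ :\ k\ge1,\ u\in\operatorname{Lip}(N,\mathbb R^k),\ \int u\,d\mu=0,\ E(u)\le m'\Big\}\subset C(\partial N).$$
This set is $G$-invariant. It is convex, as the maps $(\sqrt t\,u,\sqrt{1-t}\,u')$ show. We claim that it meets the open convex set $\{f:f>1\}$.

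If not, Hahn–Banach gives a probability measure $\lambda$ on $\partial N$ with $\int f\,d\lambda\le1$ for all $f\in\mathcal C$. After averaging, $\lambda$ is $G$-invariant. Then $m'\int\phi^2d\lambda\le E(\phi)$ for all Lipschitz $\phi\in Y$. Every Lipschitz function differs from such a $\phi$ by a constant, so $m'\lambda$ is admissible. This contradicts the definition of $m$.

**Step 2: a limit map.** By Step 1 there are maps $u_j$ with components in $Y$ such that $|u_j|>1$ on $\partial N$ and $E(u_j)\le m+1/j$. Hence $Q(u_j)\le1/j$. Write $u_j=v_j+w_j$, with components in $V$ and $V^\perp$ respectively. Then $Q(w_j)=Q(u_j)$, and summing (5) over the components gives $\int|w_j|^2ds\to0$.

The image of $v_j$ spans at most $d=\dim V$ dimensions. After a rotation we may regard $v_j$ as an element of $V^d$. A subsequence converges to some $u\in V^d$ with $E(u)\le m$ and $|u|\ge1$ $ds$-a.e. on $\partial N$. In particular $d\geq1$.

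**Step 3: regularity.** We also have $|u|\ge1$ $\mu$-a.e., while $\int|u|^2d\mu=E(u)\le m$. So $|u|=1$ $\mu$-a.e. and $E(u)=m$.

Let $\tilde u=u/\max(1,|u|)$. Then $\tilde u=u$ $\mu$-a.e., so (4) gives $E(\tilde u)=E(u)+E(\tilde u-u)$. Projection onto the ball does not increase energy, so $\tilde u=u$. Thus $|u|\le1$, with equality $ds$-a.e. on $\partial N$.

If $\psi\in H^1\cap L^\infty$ and $\psi\cdot u=0$ $ds$-a.e., then $E(u,\psi)=\int\psi\cdot u\,d\mu=0$. By (B), $u$ is smooth. Taking $\psi=\phi u$ in (4), with $\phi$ smooth, gives $d\mu=\frac12\partial_n|u|^2\,ds$. This density is positive by Hopf's lemma.

Elliptic regularity now shows that $V\subset C^\infty(N)$. Since $E(w)\le Q(w)+C\int w^2ds$, inequality (5) gives $Q\ge cE$ on $V^\perp$.

**Step 4: multiplicity.** Let $0\ne\phi\in V$ be $\tau$-even, viewed as a function on $\Omega$. Its positive and negative sets are connected, so its signs cannot alternate at four points of $S^1$. Hence there is an affine function $l$ on $\mathbb R^2$, vanishing at just two points of $S^1$, with $l\phi\ge0$ on $\Omega\cap S^1$. Then $\int l\phi\,d\mu>0$, while $\int\phi\,d\mu=0$. So the map $\phi\mapsto\int z\phi\,d\mu\in\mathbb C$ is injective on the even part of $V$. With Lemma 2, this gives $\dim V\le2+1$. ∎

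## 4. Conformal eigenmaps are embeddings

**Lemma 4.** *Let $u\in V^3$ be weakly conformal, with $|u|=1$ on $\partial N$. Then $u$ is a proper free boundary minimal embedding into $\mathbb B^3$, of area $m/2<2\pi$.*

*Proof.* The map $u$ is harmonic, and $\partial_nu\,ds=u\,d\mu$ on $\partial N$. So $|u|<1$ in the interior, $u$ meets the sphere orthogonally without boundary branch points, and $\mu$ is the induced arclength. The area is $E(u)/2=m/2$.

For $y\in\mathbb R^3$ with $|y|\ne1$, let $k(y)$ be the number of preimages of $y$, counted with branching multiplicity. Conformality gives
$$\Delta\log|u-y|=\frac{|\nabla u|^2}{|u-y|^2}-\frac{2|(u-y)\cdot\nabla u|^2}{|u-y|^4}\ge0$$
away from the preimages. Near a preimage of multiplicity $k$ we have $|u-y|\asymp|z|^k$ in a local coordinate. Put $p_y=(1-|y|^2)/|u-y|^2$. The divergence theorem gives
$$2\pi k(y)\le\int\frac{u\cdot(u-y)}{|u-y|^2}\,d\mu=\frac12\int(1+p_y)\,d\mu. \tag{6}$$
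For $0<|y|<1$ we have $p_{y/|y|^2}=-p_y$ on $\partial N$. So (6) at the point $y/|y|^2$ gives
$$\int p_y\,d\mu\le m, \tag{7}$$
which also holds for $y=0$. By (6) and (7), $2\pi k(y)\le m<4\pi$. Hence $u$ is injective and unbranched in the interior.

Now let $\xi=u(x)$ with $x\in\partial N$. At arclength distance $\sigma$ from $x$ along the boundary,
$$|u-t\xi|^2=(1-t)^2+t|u-\xi|^2\le(1-t)^2+\sigma^2\qquad(0<t<1).$$
So as $t\uparrow1$, each preimage of $\xi$ contributes at least $2\pi-o(1)$ to $\int p_{t\xi}\,d\mu$. By (7) there is only one preimage. ∎

## 5. The maximizer is minimal and has the full topology

**Proposition 5.** *We have $[W]\cong X$. There is a map $u$ as in Lemma 4 under which $\tau$ and $\rho$ become the reflections in two orthogonal planes.*

### Step 1: if $[W]\not\cong X$, there is room for a surgery

Assume $[W]\not\cong X$. For each orbit in $[W]$, choose an orbit in $X$ that maps onto it. One of the following two moves, performed $\Gamma$-equivariantly, yields a domain $W'$ with $[W']\preceq X$.

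*Splitting.* Suppose the stabilizer $S$ of some hole $D$ is larger than the stabilizer $S_0$ of the chosen orbit. Pick $s\in\{\iota,\rho\}$ in $S\setminus S_0$, and split $D$ by a narrow band along the mirror of $s$. The new holes form one orbit, whose stabilizer still contains $S_0$.

*Creating.* Otherwise $[W]$ is isomorphic to a proper invariant subset of $X$. Let $S_0$ be the stabilizer of an omitted orbit, and create a small hole at a point $x\in W$ with stabilizer $S_0$. If $S_0\ne\Gamma$, such a point exists because $W$ meets both mirrors. If $S_0=\Gamma$, then $W$ has at most one $\Gamma$-invariant hole, so it contains $1$ or $-1$.

We may assume that $D$ meets $\overline{\mathbb D}$ and that $x\in\overline{\mathbb D}$. On $N$, the move is one of the following surgeries.

**(i) Joining.** Two distinct points $p,q$ are joined by a neck. So are $\rho p,\rho q$, if they form a different pair. The neck is a cylinder for interior points and a strip for boundary points. When creating, $p$ and $q$ are the two copies of $x$. When splitting, they are the points where the mirror meets $\partial D$, provided both lie in $\overline{\mathbb D}$.

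**(ii) Puncturing.** The remaining case is splitting with $s=\rho$ and $S=\Gamma$. Then the mirror meets $\partial D\cap\overline{\mathbb D}$ in one point $p$, which is a $G$-fixed interior point of $N$. A cylinder is attached at $p$, and its other end is a new boundary circle.

If $[W]\cong X$, we do no surgery and call this case **(0)**. Define a $G$-invariant quadratic form on $V$ by
$$P(v)=\begin{cases}0&\text{in case (0)},\\ \sum_{\text{necks}}(v(p)-v(q))^2&\text{in case (i)},\\ \frac1m\int v^2d\mu-v(p)^2&\text{in case (ii)}.\end{cases}$$

### Step 2: the perturbation

Let $f\in C^\infty(\partial N)$ be $G$-invariant with $\int f\,d\mu=0$. Let $h$ be a smooth $G$-invariant trace-free symmetric 2-tensor, supported away from $\partial N$ and the surgery points. Put
$$R(\phi)=R_{f,h}(\phi)=\int_Nh(\nabla\phi,\nabla\phi)-\int f\phi^2d\mu.$$

**Claim.** *The form $P+R$ is not positive definite on $V$.*

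Suppose it is. It remains so after we add a small positive constant to $f$, so we may assume $\int f\,d\mu>0$. We construct a competitor of mass greater than $m$.

*The surface.* For small $\delta>0$, put $L=\delta^{-1/2}$ and give $N$ the metric $g-\delta h$. At the surgery points use conformal coordinates in which $\partial N$ is straight and $G$ acts by Euclidean isometries. Suitable Möbius coordinates of the model have this property. At each surgery point $p$, remove the coordinate disc or half-disc $B_p$ of radius $\delta^2$.

Attach flat necks $I\times[0,2L]$, where $I=\mathbb R/2\pi\mathbb Z$ or $I=[0,\pi]$. Glue by the polar angle, matching sheets and sides of mirrors as the move prescribes. By (A′), the resulting surface $N_\delta$ is $N(W_\delta)$ for a model with $[W_\delta]\preceq X$.

*The measure.* In cases (0) and (i), let $\mu_\delta$ be $(1+\delta f)\mu$ on what remains of $\partial N$, and zero on the necks. In case (ii), let $\mu_\delta$ be $(1+\delta f-\delta/m)\mu$ plus the uniform measure of mass $\delta$ on the new circle. In every case
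$$|\mu_\delta|=m+\delta\int f\,d\mu-O(\delta^2)>m.$$
It remains to show that $\mu_\delta$ is admissible for small $\delta$.

Let $\phi$ be Lipschitz on $N_\delta$. Let $\psi\in H^1(N)$ equal $\phi$ outside the sets $B_p$ and be harmonic inside them, with Neumann condition on the diameters of half-discs. Subtract a constant from $\phi$ so that $\psi\in Y$. It suffices to prove $E_{N_\delta}(\phi)\ge\int\phi^2d\mu_\delta$. All constants and error terms below are uniform in $\phi$.

*The necks.* On a neck write $\phi=a(t)+\sum_jc_j(t)e_j(\theta)$. Here the $e_j$ are the nonconstant orthonormal Fourier modes of $I$ (cosines if $I=[0,\pi]$), with frequencies $k_j\ge1$. Put $\mathcal E(t)=\sum_jk_jc_j(t)^2$. Apply Cauchy–Schwarz to $a'$, and apply the elementary inequality
$$\int_0^L(c'^2+k^2c^2)\,dt\ge k\tanh(kL)\,c(0)^2$$
on each half of the neck. This gives
$$E_{\rm neck}(\phi)\ge\sqrt\delta\,\big(a(0)-a(2L)\big)^2+\tanh L\,\big(\mathcal E(0)+\mathcal E(2L)\big). \tag{8}$$
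At an end attached at $p$, the quantity $\mathcal E$ equals $E_{B_p}(\psi)$, and $a$ equals the mean $a_p(\psi)$ of $\psi$ over the circular part of $\partial B_p$.

In case (ii), the free end $t=2L$ contributes at most $\delta a(2L)^2+\delta\mathcal E(2L)$ to $\int\phi^2d\mu_\delta$. The second term is absorbed by (8). For the first, minimizing over $a(2L)$ gives
$$\sqrt\delta\,\big(a(0)-a(2L)\big)^2-\delta a(2L)^2\ge-\frac{\delta}{1-\sqrt\delta}\,a(0)^2.$$

Since $\sqrt\delta\ge\delta$ and $1-\tanh L=O(\delta^2)$, in every case we obtain
$$E_{N_\delta}(\phi)-\int\phi^2d\mu_\delta\ \ge\ Q(\psi)+\delta(P_\delta+R)(\psi)-C\delta^2E(\psi). \tag{9}$$
Here $P_\delta$ is $P$ with point values replaced by the means $a_p$, and with the factor $(1-\sqrt\delta)^{-1}$ in front of $a_p^2$ in case (ii).

*Positivity.* Write $\psi=v+w\in V\oplus V^\perp$ and $\|\cdot\|=E(\cdot)^{1/2}$. Then
$$|a_p(v)-v(p)|\le C\delta^2\|v\|,\qquad|a_p(w)|\le C|\log\delta|^{1/2}\|w\|.$$
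The first bound holds because $V$ is a finite-dimensional space of smooth functions. The second follows from Cauchy–Schwarz in the radial direction and the trace inequality at a fixed radius.

We have $Q(\psi)=Q(w)\ge c\|w\|^2$ by Lemma 3, and $(P+R)(v)\ge c\|v\|^2$ by assumption. So the right side of (9) is at least
$$(c-o(1))\big(\|w\|^2+\delta\|v\|^2\big)-C\delta|\log\delta|\,\|v\|\,\|w\|.$$
This is nonnegative for small $\delta$, because $\delta|\log\delta|=o(\sqrt\delta)$. So $\mu_\delta$ is admissible, which contradicts the definition of $m$ and proves the Claim.

### Step 3: conclusion

By the Claim, the affine space of forms $P+R_{f,h}$ on $V$ misses the open cone of positive definite forms. Separating them gives a nonzero positive semidefinite tensor $\sum_{i=1}^du_i\otimes u_i\in V\otimes V$ such that $u=(u_1,\dots,u_d)$ satisfies
$$P(u)\le0,\qquad R_{f,h}(u)=0\ \text{ for all }f,h.$$
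These forms are $G$-invariant, so we may average the tensor over $G$. We may also take the $u_i$ linearly independent. Then $d\le3$, and $u\circ s=A_su$ with $A_s\in O(d)$ for each $s\in G$.

Thus $|u|^2$ and $\sum du_i\otimes du_i$ are $G$-invariant. Varying $f$ shows that $|u|^2$ is constant on $\partial N$, and we scale this nonzero constant to $1$. Varying $h$ shows that $u$ is weakly conformal. So Lemma 4 applies, after appending zero components if $d<3$.

In case (i), injectivity gives $P(u)=\sum|u(p)-u(q)|^2>0$. In case (ii), $P(u)=1-|u(p)|^2>0$. Both contradict $P(u)\le0$. So we are in case (0), that is, $[W]\cong X$.

Finally, since $u$ is injective, $A_\tau$ and $A_\rho$ are distinct nontrivial commuting involutions. By Lemma 2 their $(-1)$-eigenspaces are lines. So they are the reflections in two orthogonal planes. ∎

## 6. Proof of the Theorem

Choose integers $e,n$ with
$$0\le e\le\gamma,\quad e\equiv\gamma \pmod 2,\qquad 0\le n\le2,\quad n\equiv b\pmod 2.$$
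Take a model $W_0$ with $\gamma$ holes in $\mathbb D$, of which $e$ meet $\mathbb R$, and with $b$ holes meeting $S^1$, of which $n$ meet $\mathbb R$. These numbers depend only on $[W_0]$. So Proposition 5 gives an embedded free boundary minimal surface $\Sigma_{e,n}\subset\mathbb B^3$ of genus $\gamma$, with $b$ boundary components, area less than $2\pi$, and two orthogonal planes of symmetry. This proves the existence statement.

For the count we may assume $\gamma\ge2$. Then $\Sigma_{e,n}$ is not rotationally symmetric, so its symmetry group in $O(3)$ is finite. It is not planar, so by Lemma 3 its coordinates span the first Steklov eigenspace. An isometry between two such surfaces is therefore the restriction of a linear map. This map preserves lengths on infinitely many tangent planes, so it is orthogonal. It thus suffices to count congruence classes.

Define the *type* of a reflection of a surface to be the pair (number of arcs, number of circles) in its fixed set. Conjugate reflections have the same type. On $\Sigma_{e,n}$, the reflection $\tau$ has type $(b,\gamma)$. The fixed set of $\rho$ is the double of the $e+1$ intervals that make up $\Omega\cap\mathbb R$, so $\rho$ has type
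$$\big(2-n,\ \max(e+n-1,0)\big).$$
Since the parity of $e$ is fixed, this type determines $(e,n)$.

**Even $b$.** There are $2(\lfloor\gamma/2\rfloor+1)$ pairs $(e,n)$, and the type of $\rho$ is never $(b,\gamma)$. A finite subgroup of $O(3)$ has at most three conjugacy classes of reflections, because each reflection is conjugate to one in a wall of a fixed chamber. One class is taken by $\tau$. So a congruence class of surfaces accounts for at most two pairs $(e,n)$, and there are at least $\lfloor\gamma/2\rfloor+1$ classes.

**Odd $b$.** Now $n=1$, and there are $\lfloor\gamma/2\rfloor+1$ values of $e$. Suppose one surface carries pairs $(\tau,\rho)$ and $(\tau',\rho')$ coming from $e$ and $e'$. After conjugation, both pairs lie in one Sylow 2-subgroup $S$ of its symmetry group.

Since $b$ is odd, $S$ preserves a boundary circle. It acts faithfully on this circle by isometries, and the four reflections reverse its orientation. So $S$ is dihedral. If $|S|=4$, then $\{\tau,\rho\}=\{\tau',\rho'\}$. If $|S|\ge8$, a quarter turn of the circle conjugates $\tau$ to $\rho$ and $\tau'$ to $\rho'$. Since $\tau$ and $\tau'$ have the same type, in either case so do $\rho$ and $\rho'$. Hence $e=e'$, and again there are at least $\lfloor\gamma/2\rfloor+1$ classes. ∎
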